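# The spectral shift function at a flat band: general periodic lattices, and a sharp remainder for a Dirac-type operator on $\mathbb Z^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the leading singularity of the spectral shift function at a flat band of an arbitrary finite-range periodic operator on $\mathbb Z^d$. The flat band may be isolated, may touch other bands, or may lie inside them. The potential has power-like decay, is matrix-valued and need not have a sign. For the Dirac-type operator on $\mathbb Z^2$ studied by Miranda, Parra and Raikov we also obtain a remainder of optimal order, and we replace their logarithmic bound by a uniform one. The proofs rest on a trace-norm resolvent estimate valid near any threshold, and on a multiscale semiclassical analysis near the point where the bands touch.

## 1. Introduction and main results

Let $d,N\ge1$, $\mathcal H=\ell^2(\mathbb Z^d;\mathbb C^N)$ and $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. Given finitely many $N\times N$ matrices $A_\nu$ with $A_{-\nu}=A_\nu^*$, put
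$$(H_0f)(\mu)=\sum_\nu A_\nu f(\mu-\nu),\qquad h_0(\theta)=\sum_\nu A_\nu e^{-2\pi i\theta\cdot\nu}.\tag{1.1}$$
The Fourier transform turns $H_0$ into multiplication by $h_0$. Periodic Schrödinger and Dirac-type operators on locally finite periodic graphs have this form.

A real number $\tau$ is a *flat band* if $\det(h_0-\tau)\equiv0$. For a fixed $\tau$ we write $P(\theta)$ for the orthogonal projection onto $\ker(h_0(\theta)-\tau)$, and $P=\mathbf 1_{\{\tau\}}(H_0)$.

Our main example is the Dirac-type operator of mass $m\ge0$ on the vertices and edges of $\mathbb Z^2$. It is given by
$$h_0=\begin{pmatrix}m&a&b\\ \bar a&-m&0\\ \bar b&0&-m\end{pmatrix},\qquad a=e^{-2\pi i\theta_1}-1,\quad b=e^{-2\pi i\theta_2}-1,\tag{1.2}$$
see [MPR23, Proposition 2.1]. With $r=|a|^2+|b|^2$, its bands are $z_\pm=\pm\sqrt{m^2+r}$ and the flat band $-m$, which meets $z_-$ at $\theta=0$.

Let $H=H_0+V$, where $V$ is multiplication by Hermitian matrices $V(\mu)$. If $V$ is summable, the spectral shift function (SSF) is the function $\xi\in L^1(\mathbb R)$ determined by
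$$\operatorname{Tr}\big(f(H)-f(H_0)\big)=\int_{\mathbb R}\xi(\lambda;H,H_0)f'(\lambda)\,d\lambda,\qquad f\in C_0^\infty(\mathbb R).$$

The behaviour of $\xi$ at a flat band was studied by Miranda, Parra and Raikov [MPR23, Theorem 1.3]. They treat (1.2) with $V=\operatorname{diag}(v_1,v_2,v_3)\ge0$. Their edge potentials $v_2,v_3$ satisfy symbol estimates of all orders, and $|\mu|^\gamma v_j(\mu)\to\Gamma_j$ with $\gamma>2$. They prove that, as $E\downarrow0$,
$$\begin{gathered}\xi(-m\pm E;H_0\pm V,H_0)=\pm\mathcal C E^{-2/\gamma}(1+o(1)),\\ \xi(-m+E;H_0-V,H_0)=O(1),\qquad \xi(-m-E;H_0+V,H_0)=O(|\ln E|).\end{gathered}\tag{1.3}$$
Miranda and Parra [MP24] later counted the eigenvalues in the adjacent gap when $\gamma<d$. They did so for the $d$-dimensional version of (1.2) with $m>0$, and for the Laplacian on the Lieb lattice. Both papers use explicit formulas for the resolvent and give the leading term only.

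The continuous counterparts of these results concern Landau levels [Ra90, FR04]. For general periodic operators, the limiting absorption principle is known away from thresholds [GN98], and large-coupling eigenvalue asymptotics on periodic graphs were obtained in [KS21].

### 1.1. Main results

We assume that, for some $\gamma>0$ and some continuous Hermitian matrix function $\Gamma$ on $\mathbb S^{d-1}$,
$$V(\mu)=|\mu|^{-\gamma}\big(\Gamma(\mu/|\mu|)+o(1)\big),\qquad|\mu|\to\infty.\tag{1.4}$$
For remainder estimates we use the stronger condition
$$\Gamma\in C^{0,\beta}\ \text{ and the }o(1)\text{ in (1.4) is }O(|\mu|^{-\beta}),\ \text{ for some }\beta\in(0,1].\tag{1.5}$$
Writing $M_\pm=(|M|\pm M)/2$, set
$$\mathcal C_\pm=\frac1d\int_{\mathbb S^{d-1}}\int_{\mathbb T^d}\operatorname{Tr}\Big[\big(P(\theta)\Gamma(\omega)P(\theta)\big)_\pm^{d/\gamma}\Big]\,d\theta\,d\omega.\tag{1.6}$$

**Theorem 1.1.** *Let $H_0$ be any operator of the form (1.1), let $\tau\in\mathbb R$, and let $V$ satisfy (1.4) with $\gamma>d$. Then*
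$$\xi(\tau\pm E;H,H_0)=\pm E^{-d/\gamma}\big(\mathcal C_\pm+o(1)\big),\qquad E\downarrow0.$$
*Under (1.5), the term $o(1)$ is $O(E^\varepsilon)$ for some $\varepsilon>0$.*

No assumption is made on the other bands. They may cross $\tau$, cross each other, or have degenerate critical points at that energy. If $\tau$ is not a flat band, then $\mathcal C_\pm=0$.

When $\tau$ borders a gap, every rate of power decay is allowed.

**Theorem 1.2.** *Let $H_0$ be of the form (1.1), and let $\lambda_1>\tau$ with $(\tau,\lambda_1]\cap\sigma(H_0)=\emptyset$. If $V$ satisfies (1.4) with $\gamma>0$, then*
$$\operatorname{Rank}\mathbf 1_{(\tau+E,\lambda_1)}(H)=E^{-d/\gamma}\big(\mathcal C_++o(1)\big),\qquad E\downarrow0.$$
*Under (1.5), the term $o(1)$ is $O(E^\varepsilon)$ for some $\varepsilon>0$. The same holds, with $\mathcal C_-$, for a gap below $\tau$.*

**Remark 1.3.** Theorem 1.2 includes the critical rate $\gamma=d$, which lies between the ranges of [MPR23] and [MP24]. In the arXiv version of [MP24, Theorem 3.2], the positive part of $\Gamma$ is taken *before* the compression by $P(\theta)$. That constant agrees with (1.6) when $\Gamma$ has a sign. For indefinite $\Gamma$ the two differ in general, and the proof below gives (1.6).

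**Remark 1.4.** Theorem 1.1 covers the kagome and Lieb lattices and the $d$-dimensional version of (1.2). It also covers the vertex–edge Dirac-type operator on any periodic planar graph, which has a flat band at $-m$ by [KPR26].

For the operator (1.2) we prove more. Given functions $\Gamma_2,\Gamma_3\ge0$ on $\mathbb S^1$, put
$$\mathcal C=\frac12\int_{\mathbb S^1}\int_{\mathbb T^2}\left(\frac{\Gamma_2(\omega)|b(\theta)|^2+\Gamma_3(\omega)|a(\theta)|^2}{r(\theta)}\right)^{2/\gamma}d\theta\,d\omega .$$
For constant $\Gamma_j$ this is the constant in (1.3).

**Theorem 1.5.** *Let $H_0$ be given by (1.2) with $m\ge0$. Let $V=\operatorname{diag}(v_1,v_2,v_3)\ge0$ satisfy $\sum_\mu\langle\mu\rangle^\beta\|V(\mu)\|<\infty$ for some $\beta>0$, and set $H_\pm=H_0\pm V$. The following hold as $E\downarrow0$.*

*(i) $\xi(-m\mp E;H_\pm,H_0)=O(1)$.*

*(ii) If $v_j(\mu)=|\mu|^{-\gamma}(\Gamma_j(\mu/|\mu|)+o(1))$ for $j=2,3$, with $\Gamma_j$ continuous and $\gamma>2$, then*
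$$\xi(-m\pm E;H_\pm,H_0)=\pm E^{-2/\gamma}(\mathcal C+o(1)).$$

*(iii) If $\gamma>2$ and, for $j=2,3$,*
$$v_j(\mu)=|\mu|^{-\gamma}\Gamma_j(\mu/|\mu|)+O(|\mu|^{-\gamma-1}),\qquad 0<\Gamma_j\in C^\infty(\mathbb S^1),\tag{1.7}$$
*then*
$$\xi(-m\pm E;H_\pm,H_0)=\pm\,\mathcal C E^{-2/\gamma}+O(E^{-1/\gamma}).$$

*(iv) This remainder is optimal: for all $m>0$ and $\gamma>2$ there is a $V$ as in (iii) for which the remainder for $H_+$ is not $o(E^{-1/\gamma})$.*

**Remark 1.6.** The moment condition is equivalent to the standing decay assumption of [MPR23]. Hence (i) and (ii) contain (1.3), with the logarithm and the symbol estimates removed. The optimality in (iv) refers to the class (1.7); more regular potentials may have smaller remainders. We do not determine the best $\varepsilon$ in Theorems 1.1 and 1.2.

### 1.2. Notation and structure of the article

The letters $C,c$ stand for positive constants whose values may change, and $\langle\mu\rangle=(1+|\mu|^2)^{1/2}$. The trace and Hilbert–Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$. Estimates for the SSF are understood outside a null set of energies. Those of Theorem 1.5 hold for the representative (3.1), which is the one used in [MPR23], wherever it is defined.

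Section 2 describes the bands of $H_0$, and Section 3 collects what we need about the SSF. Section 4 contains the resolvent estimates. Theorems 1.1 and 1.2 are proved in Section 5. Section 6 gives sharp eigenvalue asymptotics for $PVP$ in the case (1.2), and Section 7 deduces Theorem 1.5.

## 2. The unperturbed operator

### 2.1. Band functions

Let $J$ be the largest number of distinct eigenvalues of $h_0(\theta)$, $\theta\in\mathbb T^d$, and put
$$\mathcal D(\theta)=\det\big[\operatorname{Tr}h_0(\theta)^{i+l}\big]_{i,l=0}^{J-1}.$$
By Vandermonde's formula, $\mathcal D=0$ where there are fewer than $J$ distinct eigenvalues. Where there are $J$ of them, $z_1<\dots<z_J$, with multiplicities $m_j$, we have
$$\mathcal D=\prod_j m_j\prod_{j<l}(z_j-z_l)^2 .$$
Thus $\mathcal D$ is a nonzero trigonometric polynomial, and $\Omega=\{\mathcal D>0\}$ has full measure.

No eigenvalue can split on $\Omega$. So the $z_j$ and their eigenprojections $P_j$ are real-analytic there, and $|\nabla z_j|\le C$ by first-order perturbation theory. Define
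$$q_j=c\,\mathcal D\,|\nabla z_j|^2\ \text{ on }\Omega,\qquad q_j=0\ \text{ off }\Omega,\qquad\Omega_j=\{q_j>0\},$$
with $c$ chosen so that $q_j\le1$. The function $q_j$ is continuous on $\mathbb T^d$.

The distances between distinct eigenvalues are at least $c\mathcal D^{1/2}$. Also, both $\mathcal D$ and $|\nabla z_j|^2$ are at least $cq_j$. Differentiating the Riesz formula for $P_j$, we get for each $l$ an exponent $M_l$ such that, on $\Omega_j$,
$$\|\nabla^lP_j\|+|\nabla^lq_j|+|\nabla^lX_j|\le C_l\,q_j^{-M_l},\qquad X_j:=\nabla z_j/|\nabla z_j|^2.\tag{2.1}$$

On each component of $\Omega$, either $\nabla z_j\ne0$ almost everywhere, or $z_j$ is constant. In the second case the constant is a flat band, by analyticity of the determinant. There are at most $N$ flat bands $\tau'$; let $P^{\tau'}(\theta)$ be their projections. The level sets of $z_j$ in $\Omega_j$ are null sets. Hence, for almost every $\theta$,
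$$(h_0-z)^{-1}(1-P)=\sum_{\tau'\ne\tau}\frac{P^{\tau'}}{\tau'-z}+\sum_{j=1}^J\mathbf 1_{\Omega_j}\frac{P_j}{z_j-z}.\tag{2.2}$$

### 2.2. A weighted density of states

We control degenerate bands by subanalytic geometry, which Gérard and Nier [GN98] used to construct a Mourre theory away from thresholds. Here *subanalytic* means globally subanalytic, that is, definable from polynomials and restricted analytic functions. After identifying $\mathbb T^d$ with $[0,1)^d$, the objects $\Omega_j$, $z_j$, $q_j$ and the rational powers of $q_j$ are subanalytic.

**Lemma 2.1.** *Let $f,w$ be subanalytic functions on a subanalytic set $U\subset\mathbb R^d$, with $0\le w\in L^1(U)$, and let $t_0\in\mathbb R$. Then $F(t)=\int_{\{f<t\}}w$ is $C^1$ in a punctured neighbourhood of $t_0$. There, $F'(t)=O(|t-t_0|^{\delta-1})$ for some $\delta\in(0,1)$.*

*Proof.* A convergent parametric integral of a subanalytic function is a finite sum of products of subanalytic functions and logarithms of positive subanalytic functions ([CLR00]; [CM11, Theorem 1.3]). A subanalytic function of one variable has a convergent Puiseux expansion on either side of a point. So, for small $s>0$,
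$$F(t_0\pm s)=\sum_{l=0}^{l_0}\sum_{n\ge n_0}c^\pm_{nl}\,s^{n/p}(\ln s)^l .$$
Since $F$ is bounded, the only term with $n\le0$ is the constant one. Termwise differentiation gives the claim for any $\delta<1/p$. ∎

Let $g(\theta)=\operatorname{dist}\big(\tau,\sigma(h_0(\theta))\setminus\{\tau\}\big)\in(0,\infty]$.

**Lemma 2.2.** *There are $\alpha,\delta,E_0\in(0,1)$ such that $q_j^{-\alpha}\in L^1(\Omega_j)$, $|\{g<t\}|\le Ct^\delta$ for $t>0$, and*
$$\int_{\Omega_j}\frac{q_j^{-\alpha}\,d\theta}{|z_j-\tau-E-i\eta|}\le C|E|^{\delta-1}\ln\frac2\eta,\qquad0<|E|<E_0,\quad0<\eta\le1.\tag{2.3}$$

*Proof.* Lemma 2.1 with $U=\Omega_j$, $f=q_j$, $w=1$ bounds $|\{0<q_j<t\}|$ by a positive power of $t$. Thus $q_j^{-\alpha}\in L^1(\Omega_j)$ for a small rational $\alpha>0$.

Now take $f=z_j$ and $w=q_j^{-\alpha}$. The image of $q_j^{-\alpha}d\theta$ under $z_j-\tau$ is a finite measure without atoms. By Lemma 2.1 it has a density bounded by $C|s|^{\delta-1}$ on an interval $|s|<2E_0$. We shrink $E_0$ so that all other flat bands are farther than $2E_0$ from $\tau$. Since $q_j^{-\alpha}\ge1$, the bound on $|\{g<t\}|$ follows.

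To prove (2.3), split the integral according to the value $s=z_j-\tau$. The region $|s-E|<|E|/2$ contributes at most $C|E|^{\delta-1}\ln(2/\eta)$. The rest of $|s|<2E_0$ contributes at most
$$C\int_{\mathbb R}\frac{|s|^{\delta-1}}{|s|+|E|}\,ds=C|E|^{\delta-1}.$$
The region $|s|\ge2E_0$ contributes $O(1)$. ∎

## 3. Representation of the SSF

For a compact operator $K$ let $s_l(K)$ be its singular values. If $K=K^*$ and $s>0$, let $n_\pm(s;K)=\operatorname{Rank}\mathbf 1_{(s,\infty)}(\pm K)$. For a Hermitian matrix $A$, let $\mathcal N(\lambda;A)$ be the number of its eigenvalues in $(-\infty,\lambda]$.

We use the following facts about bounded self-adjoint operators with trace-class differences [Ya92, Chapter 8].

* **(S1)** One has $\xi(\cdot;A_2,A_0)=\xi(\cdot;A_2,A_1)+\xi(\cdot;A_1,A_0)$ and $\xi(\lambda;B,A)=-\xi(-\lambda;-B,-A)$. The SSF is additive under direct sums. For matrices it equals $\mathcal N(\lambda;A)-\mathcal N(\lambda;B)$.
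* **(S2)** One has $|\xi(\cdot;B,A)|\le\operatorname{Rank}(B-A)$, and $\xi(\cdot;B,A)\ge0$ if $B\ge A$.
* **(S3)** If $[\lambda,\lambda']\cap\sigma(A)=\emptyset$, then $\xi(\lambda+0;B,A)-\xi(\lambda'-0;B,A)=\operatorname{Rank}\mathbf 1_{(\lambda,\lambda')}(B)$. If $\|B-A\|<\operatorname{dist}(\lambda,\sigma(A))$, then $\xi(\cdot;B,A)=0$ near $\lambda$.

Let $G\ge0$ be Hilbert–Schmidt and $K(z)=G(H_0-z)^{-1}G$. For almost every $\lambda$ the norm limit $K=K(\lambda+i0)$ exists, and Pushnitski's formula [Pu98, Theorem 1.1] states that
$$\pm\xi(\lambda;H_0\pm G^2,H_0)=\frac1\pi\int_{\mathbb R}n_\mp(1;\operatorname{Re}K+t\operatorname{Im}K)\,\frac{dt}{1+t^2}.\tag{3.1}$$
Put
$$K^\perp(z)=G(H_0-z)^{-1}(1-P)G .$$
The next lemma is a form of [Pu98, Lemma 2.1] and [MPR23, Lemma 3.1].

**Lemma 3.1.** *Suppose that (3.1) holds at $\lambda=\tau+E$, $E\neq0$, and that $\sum_{l>n}s_l(K^\perp(\lambda+i\eta))\le S$ for $0<\eta\le1$. Then, for $0<\epsilon<1$,*
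$$n_\pm\Big(1+\epsilon;\frac{PG^2P}E\Big)-2n-\frac{4S}\epsilon\ \le\ \pm\xi(\lambda;H_0\pm G^2,H_0)\ \le\ n_\pm\Big(1-\epsilon;\frac{PG^2P}E\Big)+2n+\frac{4S}\epsilon .$$

*Proof.* By Fatou's lemma the hypothesis persists at $\eta=0$. Hence $K=-E^{-1}GPG+F+K_1$ with $\operatorname{Rank}F\le n$ and $\|K_1\|_1\le S$.

The operator $\operatorname{Re}F+t\operatorname{Im}F$ has rank at most $2n$. At most $2S/\epsilon$ singular values of $\operatorname{Re}K_1$ exceed $\epsilon/2$. The corresponding number for $t\operatorname{Im}K_1$, averaged as in (3.1), is
$$\frac2\pi\sum_l\arctan\frac{2s_l(\operatorname{Im}K_1)}\epsilon\le\frac{2S}\epsilon .$$
Now apply Weyl's inequalities, and note that $GPG$ and $PG^2P$ have the same nonzero eigenvalues. ∎

## 4. Preliminary estimates: the resolvent near a threshold

For a finitely supported multiplication operator $G=G^*\ne0$, define $\Phi_G(\theta):\mathbb C^N\to\mathcal H$ by
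$$(\Phi_G(\theta)x)(\mu)=\|G\|_2^{-1}e^{2\pi i\theta\cdot\mu}G(\mu)x .$$
If $G$ is supported in $|\mu|\le L$, then $\|\nabla^l\Phi_G\|_2\le C_lL^l$. If $\mathbf f$ is the periodic operator with bounded symbol $f$, comparison of kernels gives
$$G_1\,\mathbf f\,G_2=\|G_1\|_2\|G_2\|_2\int_{\mathbb T^d}\Phi_{G_1}f\,\Phi_{G_2}^*\,d\theta.\tag{4.1}$$

**Lemma 4.1.** *There is $M>0$, depending only on $H_0$, with the following property. Let $L\ge1$, and let $\Phi_1,\Phi_2$ be smooth operator functions on $\mathbb T^d$ with $\|\nabla^l\Phi_i\|_2\le CL^l$ for $0\le l\le3$. Put $\eta_k=2^{-Mk}L^{-3}$. Then, for $|\lambda-\tau|\le1$ and $0<\eta\le1$,*
$$\Big\|\int_{\Omega_j}\frac{\Phi_1P_j\Phi_2^*}{z_j-\lambda-i\eta}\,d\theta\Big\|_1\le C+\sum_{k\ge0}\int_{\{0<q_j<2^{1-k}\}}\frac{\|\Phi_1\|_2\|\Phi_2\|_2}{|z_j-\lambda-i\eta_k|}\,d\theta .\tag{4.2}$$

*Proof.* Take $0\le\chi\in C_0^\infty((\frac12,2))$ with $\sum_{k\ge0}\chi(2^kt)=1$ on $(0,1]$. Let $I_k(z)$ be the integral on the left, with $z=\lambda+i\eta$ and the extra factor $\chi(2^kq_j)$. This factor is smooth and compactly supported in $\Omega_j$.

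Since $X_j\cdot\nabla z_j=1$,
$$(z_j-z)^{-2}=-(X_j\cdot\nabla)^3\big[(z_j-z)\log(z_j-z)\big],$$
and the function in brackets is bounded uniformly in $z$. Three integrations by parts and (2.1) give $\|I_k'(z)\|_1\le C2^{(M-1)k}L^3$ for a suitable $M$.

Therefore replacing $\eta$ by $\max(\eta,\eta_k)$ changes $I_k$ by at most $C2^{-k}$ in trace norm. After this replacement, take the trace norm inside the integral and sum over $k$. ∎

**Proposition 4.2.** *Let $\gamma>d$, $L\ge2$ and $G=\langle\mu\rangle^{-\gamma/2}\mathbf 1_{\{|\mu|>L\}}$. Then*
$$\|K^\perp(\tau+E+i\eta)\|_1\le C|E|^{\delta-1}L^{d-\gamma}\ln L,\qquad0<|E|<E_0,\quad0<\eta\le1 .$$

*Proof.* Let $G_n$ be the part of $G$ in $2^nL<|\mu|\le2^{n+1}L$, so that $\|G_n\|_2^2\le C(2^nL)^{d-\gamma}$. Insert (2.2) in (4.1) for the pair $G_n,G_{n'}$. The other flat bands contribute $O(1)$ to the integral.

To the remaining terms apply Lemma 4.1, with $2^{n+n'+1}L$ in place of $L$. By (2.3), the $k$-th integral in (4.2) is at most $C2^{-\alpha k}|E|^{\delta-1}\ln(2/\eta_k)$. Hence
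$$\|G_n(H_0-z)^{-1}(1-P)G_{n'}\|_1\le C|E|^{\delta-1}(n+n'+\ln L)\,\|G_n\|_2\|G_{n'}\|_2 .$$
Summing over $n,n'\ge0$ finishes the proof. ∎

For the operator (1.2), the singular part of $K^\perp$ has bounded rank. As in [MPR23, Section 4], we subtract a value at $\theta=0$. Here only the plane waves are frozen, while the discontinuous projections are kept. This is what removes the logarithm.

**Proposition 4.3.** *Let $H_0$ and $V$ be as in Theorem 1.5, $\tau=-m$ and $G=V^{1/2}$. Then $\sum_{l>6}s_l(K^\perp(\lambda+i\eta))\le C$ for $\lambda$ near $-m$ and $0<\eta\le1$.*

*Proof.* We may assume $\beta\le1$. Here $\mathcal D=4(m^2+r)r^2$, and for both bands $z_\pm$ the function $q_j$ equals $q=c\,r^2|\nabla r|^2$.

Let $G_n$ be the part of $G$ in $2^n\le\langle\mu\rangle<2^{n+1}$, so that $\|G_n\|_2\le C2^{-n\beta/2}$. We omit those $G_n$ that vanish. Put $\Psi_n(\theta)=\Phi_{G_n}(\theta)-\Phi_{G_n}(0)$. For $\theta\in[-\frac12,\frac12]^2$,
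$$\|\Psi_n(\theta)\|_2\le C\min(1,2^n|\theta|)\le C(2^n|\theta|)^{\beta/4}.$$
Let $\Phi=\sum_n\|G_n\|_2\Phi_{G_n}$ and $\Psi=\Phi-\Phi(0)$, and let $f$ be the symbol (2.2). Then
$$K^\perp=\int\Psi f\Psi^*+\Phi(0)\int f\Phi^*+\Big(\int\Psi f\Big)\Phi(0)^* .$$
The last two terms have rank at most $3$ each. It remains to bound the trace norm of the first.

Apply Lemma 4.1 to $\Psi_n,\Psi_{n'}$ with $L=2^{n+n'+1}$. On $\{r\ge1\}$ the denominators in (4.2) stay away from zero. This set therefore contributes $O(2^{-\alpha k})$ to the $k$-th integral.

On $\{r<1\}$ we have $q\ge c|\theta|^6$, so $|\theta|\le C2^{-k/6}$ in the $k$-th integral. The substitution $x_i=2\sin\pi\theta_i$ shows that the image of Lebesgue measure on $\{r<1\}$ under $r$ has a bounded density. The same then holds for $z_\pm$, because $r=z_\pm^2-m^2$. This set thus contributes at most
$$C\,2^{(n+n')\beta/4}\,2^{-k\beta/12}\ln(2/\eta_k).$$
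Summing over $k,n,n'$, we obtain
$$\Big\|\int\Psi f\Psi^*\Big\|_1\le C\sum_{n,n'\ge0}2^{-(n+n')\beta/4}(1+n+n')<\infty .\qquad∎$$

## 5. Proofs of the main results for general periodic operators

By (S1), the change $(H_0,V,\tau)\mapsto(-H_0,-V,-\tau)$ reduces both theorems to energies $\tau+E$ with $E>0$. We treat the region where $V$ is at least of order $E$ by decoupling it into cubes. This is Weyl's classical method, used in spectral gaps in [ADH89].

For $Q\subset\mathbb R^d$, let $A_Q$ be the compression of an operator $A$ to $\ell^2(Q\cap\mathbb Z^d;\mathbb C^N)$.

**Lemma 5.1.** *Let $Q=\ell(\nu+[0,1)^d)$ with $\ell\in\mathbb N$ and $\nu\in\mathbb Z^d$. For every constant Hermitian matrix $M$ and every $\lambda$,*
$$\Big|\mathcal N\big(\lambda;(H_0+M)_Q\big)-\ell^d\int_{\mathbb T^d}\mathcal N(\lambda;h_0(\theta)+M)\,d\theta\Big|\le C\ell^{d-1},$$
*where $C$ depends only on $H_0$.*

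*Proof.* Consider $H_0+M$ on $(\mathbb Z/n\ell\mathbb Z)^d$. It differs from the direct sum of $n^d$ copies of $(H_0+M)_Q$ by an operator of rank at most $Cn^d\ell^{d-1}$. Its eigenvalues are those of $h_0(\theta)+M$ for $\theta\in(n\ell)^{-1}\mathbb Z^d/\mathbb Z^d$.

Divide the counting measures by $n^d$ and let $n\to\infty$. Weak convergence gives the claim at the continuity points of the integral. Right continuity extends it to all $\lambda$. ∎

**Lemma 5.2.** *Fix $\theta$ with $g(\theta)\ge t>E>0$. Let $M=M^*$ and $E'>0$ satisfy $\|M\|+E'\le t/2$ and $\varrho:=2\|M\|^2/t<E'$. Then, with $P=P(\theta)$ and $h_0=h_0(\theta)$,*
$$n_+(E'+\varrho;PMP)\le\mathcal N(\tau+E;h_0)-\mathcal N(\tau+E';h_0+M)\le n_+(E'-\varrho;PMP).$$

*Proof.* Let $T$ be the compression of $h_0-\tau+M-E'$ to $\ker P$. Then $\|T^{-1}\|\le2/t$, and $T$ has as many positive eigenvalues as $h_0-\tau-E$. By additivity of inertia, the middle expression is the number of positive eigenvalues of the Schur complement
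$$PMP-E'-PM(1-P)T^{-1}(1-P)MP\quad\text{on }\operatorname{Ran}P .$$
Its last term has norm at most $\varrho$. ∎

Fix $C_0\ge2$ with $\|V(\mu)\|\le C_0\langle\mu\rangle^{-\gamma}$ and $\|\Gamma\|\le C_0$. Put
$$R=E^{-1/\gamma},\qquad L=(4C_0)^{1/\gamma}R,\qquad\ell=\lceil R^{1/2}\rceil .$$
Let $\mathcal Q$ be the family of cubes $\ell(\nu+[0,1)^d)$ that meet $\{|x|\le L\}$, and let $\Lambda$ be their union. Define
$$H'=H_0+\mathbf 1_{\Lambda^c}V,\qquad\text{so that}\quad\|H'-H_0\|\le E/4 .$$
As $E$ varies, $H'$ and the other operators whose SSF is used below run through countable families. One exceptional null set therefore serves for all of them.

**Proposition 5.3.** *If $V$ satisfies (1.4) with $\gamma>0$, then $\xi(\tau+E;H,H')=R^d(\mathcal C_++o(1))$. Under (1.5), the term $o(1)$ is $O(E^\varepsilon)$ for some $\varepsilon>0$.*

*Proof.* In both $H$ and $H'$, delete all matrix elements that join a cube of $\mathcal Q$ to its complement. This is a perturbation of rank $O(R^d/\ell)$. The resulting operators coincide outside $\Lambda$, so (S1) and (S2) give
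$$\xi(\tau+E;H,H')=\sum_{Q\in\mathcal Q}\xi_Q+O(R^{d-1/2}),\qquad\xi_Q:=\mathcal N(\tau+E;(H_0)_Q)-\mathcal N(\tau+E;H_Q).$$

Let $0<\epsilon<1$. The cubes that meet $\{|x|\le\epsilon R\}$ have total volume $O((\epsilon R+\ell)^d)$, and their contribution is of at most that order. Let $\mathcal Q'$ consist of the other cubes. With $W(x)=|x|^{-\gamma}\Gamma(x/|x|)$, put
$$\omega_1=E^{-1}\sup_{Q\in\mathcal Q'}\ \sup_{\mu,x\in Q}\|V(\mu)-W(x)\|,\qquad\omega_2=\omega_1+2C_0^2\epsilon^{-2\gamma}E^{1/2}.$$
For fixed $\epsilon$, (1.4) gives $\omega_2\to0$ as $E\downarrow0$. Assume that $\omega_2\le\frac12$.

For $x\in Q\in\mathcal Q'$, the number $\mathcal N(\tau+E;H_Q)$ lies between the two numbers $\mathcal N(\tau+(1\pm\omega_1)E;(H_0+W(x))_Q)$. Apply Lemma 5.1, and then Lemma 5.2 with
$$M=W(x),\qquad E'=(1\pm\omega_1)E,\qquad t=E^{1/2}.$$
The conditions on $M$ and $E'$ hold because $\|M\|\le C_0\epsilon^{-\gamma}E$ and $\omega_2\le\frac12$. The excluded set $\{g<t\}$ has measure $O(E^{\delta/2})$ by Lemma 2.2.

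Averaging over $x\in Q$, we find that, up to $O(\ell^{d-1}+\ell^dE^{\delta/2})$, the number $\xi_Q$ lies between
$$\int_Q\int_{\mathbb T^d}n_+\big((1\pm\omega_2)E;P(\theta)W(x)P(\theta)\big)\,d\theta\,dx .$$
The integrand is at most $N$ and vanishes for $|x|>L$. In polar coordinates,
$$\int_{\mathbb R^d}\int_{\mathbb T^d}n_+\big(s;P(\theta)W(x)P(\theta)\big)\,d\theta\,dx=\mathcal C_+s^{-d/\gamma}.$$
Summing over the cubes gives
$$R^{-d}\xi(\tau+E;H,H')=\mathcal C_++O\big(\omega_2+\epsilon^d+R^{-1/2}+E^{\delta/2}\big),$$
with a constant independent of $\epsilon$. Let $E\downarrow0$ and then $\epsilon\downarrow0$.

Under (1.5) we have $\omega_1\le C\epsilon^{-\gamma-1}R^{-\beta/2}$. In that case take for $\epsilon$ a sufficiently small positive power of $E$. ∎

*Proof of Theorem 1.1.* Put $G^2=C_0\langle\mu\rangle^{-\gamma}\mathbf 1_{\{|\mu|>L\}}$. Since $-G^2\le H'-H_0\le G^2$, the function $\xi(\cdot;H',H_0)$ lies between the functions $\xi(\cdot;H_0\pm G^2,H_0)$.

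We have $\|G^2\|\le E/4$. So the counting functions in Lemma 3.1 vanish when $\epsilon=\frac12$. That lemma with $n=0$, together with Proposition 4.2, gives
$$|\xi(\tau+E;H',H_0)|\le CE^{\delta-1}L^{d-\gamma}\ln L\le CR^dE^\delta|\ln E| .$$
Combine this with Proposition 5.3 and (S1). ∎

*Proof of Theorem 1.2.* For small $E$, the interval $[\tau+E,\lambda_1]$ does not meet $\sigma(H')$, and $\operatorname{dist}(\lambda_1,\sigma(H'))\ge c>0$.

The operator $H-H'$ is the sum of an operator of norm less than $c$ and an operator whose rank is bounded independently of $E$. By (S1)–(S3), $\xi(\lambda_1-0;H,H')=O(1)$, and so
$$\operatorname{Rank}\mathbf 1_{(\tau+E,\lambda_1)}(H)=\xi(\tau+E;H,H')+O(1).$$
Proposition 5.3 gives the result for almost every $E$. Monotonicity of the left-hand side extends it to all $E$. ∎

## 6. Eigenvalue asymptotics with sharp remainder for the effective operator

From now on $H_0$ is given by (1.2), $\tau=-m$ and $V=\operatorname{diag}(v_1,v_2,v_3)$. For $\theta\ne0$, the range of $P(\theta)$ is spanned by $(0,b,-a)$. In particular $PVP$ does not depend on $v_1$. For constant $\Gamma_j$, and under symbol estimates, the leading term of the following result is in [MPR23, MP24].

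**Theorem 6.1.** *If (1.7) holds with $\gamma>0$, then $n_+(E;PVP)=\mathcal CE^{-2/\gamma}+O(E^{-1/\gamma})$ as $E\downarrow0$.*

Hörmander's theorem [Hö68] does not apply, because $P(\theta)$ is discontinuous at $0$. We combine his short-time method with a multiscale decomposition of the kind introduced by Ivrii [Iv98].

### 6.1. A local Weyl law

Let $D=(2\pi i)^{-1}\nabla_y$, and let $f^w=f^w(y,\hbar D)$ be the Weyl quantization of $f(y,\eta)$ on $L^2(\mathbb R^2)$. We use the composition formula, $L^2$-boundedness and Egorov's theorem. For Schwartz $f$, and $g$ bounded with all its derivatives, we also use
$$\|f^w\|_1=O(\hbar^{-2}),\qquad\operatorname{Tr}(g^wf^w)=\hbar^{-2}\iint gf .$$
These results are uniform on bounded sets of symbols; see [Ro87, DS99]. The next lemma is of a standard type. We prove it because we need its uniformity.

**Lemma 6.2.** *Let $p,u,\kappa\in C_0^\infty(\mathbb R^4)$ and $\chi,\phi\in C_0^\infty(\mathbb R^2)$ be real, and let $A$ be self-adjoint on $L^2(\mathbb R^2)$. They may depend on $\hbar$ and on other parameters, provided that the functions stay in bounded subsets of $C_0^\infty$ and the following hold uniformly:*

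*(a) for some $c>0$, one has $|\{u,p\}|\ge c$ and $\kappa=1$ on the $c$-neighbourhood of $Z=\operatorname{supp}\chi\times\operatorname{supp}\phi$;*

*(b) $\|A\|=O(\hbar^{-2})$ and $\|(A-p^w)\kappa^w\|=O(\hbar^\infty)$.*

*Let $B=\chi(y)\phi(\hbar D)$, and let $p_0=p+O(\hbar)$ on $Z$. Then, uniformly as $\hbar\downarrow0$,*
$$\|\mathbf 1_{(0,\infty)}(A)B\|_2^2=\hbar^{-2}\iint_{\{p_0>0\}}\chi^2\phi^2\,dy\,d\eta+O(\hbar^{-1}).$$

*Proof.* The measures
$$\mathfrak m(I)=\|\mathbf 1_I(A)B\|_2^2,\qquad\mathfrak m_0(I)=\hbar^{-2}\iint_{\{p\in I\}}\chi^2\phi^2$$
have the same total mass. By (a), $|\nabla p|$ is bounded below near $Z$. Hence $\widehat{\mathfrak m}_0(s):=\int e^{ist}d\mathfrak m_0(t)=O(\hbar^{-2}\langle s\rangle^{-\infty})$, and $\mathfrak m_0$ has a density bounded by $C\hbar^{-2}$. In particular we may assume $p_0=p$.

For any fixed $T>0$, Esseen's smoothing inequality [Fe71, §XVI.3] gives
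$$|\mathfrak m((0,\infty))-\mathfrak m_0((0,\infty))|\le\frac1\pi\int_{|s|\le T/\hbar}\frac{|\widehat{\mathfrak m}(s)-\widehat{\mathfrak m}_0(s)|}{|s|}\,ds+\frac{C}{T\hbar}.\tag{6.1}$$
Choose $T$ so small that the Hamiltonian flow of $p$ moves points by less than $c/4$ in times up to $T$. Below, $|s|\le T/\hbar$ and $U_s=e^{isp^w}$.

Call a family of symbols *admissible* if it is bounded in $C_0^\infty$ and supported in $Z$. We write $\equiv$ for equality up to $O(\hbar^n)$ in trace norm, where $n$ is fixed and as large as needed.

*Step 1: localization.* We have $BB^*=\chi\,\phi(\hbar D)^2\chi\equiv f_0^w$ with $f_0$ admissible. The first-order terms in the composition cancel, so $f_0=\chi^2\phi^2+O(\hbar^2)$.

Egorov's theorem gives $\|(1-\kappa^w)U_sB\|=O(\hbar^\infty)$. By (b) and Duhamel's formula, $\|(e^{isA}-U_s)B\|=O(\hbar^\infty)$. Since $\|B\|_1=O(\hbar^{-2})$,
$$\widehat{\mathfrak m}(s)=\operatorname{Tr}(e^{isA}BB^*)=\operatorname{Tr}(U_sf_0^w)+O(\hbar^n).$$

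*Step 2: decay in $s$.* Again by Egorov's theorem,
$$U_{-s}u^wU_s-u^w=\int_0^sU_{-s'}\,i[u^w,p^w]\,U_{s'}\,ds'=s\hbar\,g_s^w ,$$
where $g_s$ and its derivatives are uniformly bounded. Up to $O(\hbar)$, $g_s$ is an average of $(2\pi)^{-1}\{u,p\}$ along the flow. By (a), the bracket keeps its sign along the trajectories that start near $Z$. So $|g_s|$ is bounded below there.

Given an admissible $f$, repeated division by $g_s$ yields an admissible $f_1$ with $f^w\equiv g_s^wf_1^w$. Also $[f_1^w,u^w]\equiv\hbar f_2^w$ with $f_2$ admissible. By cyclicity of the trace,
$$s\hbar\operatorname{Tr}(U_sg_s^wf_1^w)=\operatorname{Tr}\big((u^wU_s-U_su^w)f_1^w\big)=\operatorname{Tr}\big(U_s[f_1^w,u^w]\big).$$
Thus $\operatorname{Tr}(U_sf^w)=s^{-1}\operatorname{Tr}(U_sf_2^w)+O(\hbar^{n-1})$ for $|s|\ge1$. Iterating from $f=f_0$, and using $|s|\le T/\hbar$, we get for every $l$
$$|\widehat{\mathfrak m}(s)-\widehat{\mathfrak m}_0(s)|\le C_l\,\hbar^{-2}\langle s\rangle^{-l}.\tag{6.2}$$

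*Step 3: comparison for moderate $s$.* Since $\{p,e^{isp}\}=0$, there is an $M$ such that
$$\|p^w(e^{isp})^w-(pe^{isp})^w\|\le C\hbar^2\langle s\rangle^{M-1}.$$
Duhamel's formula gives $\|U_s-(e^{isp})^w\|\le C\hbar^2\langle s\rangle^M$. With Step 1 this yields
$$|\widehat{\mathfrak m}(s)-\widehat{\mathfrak m}_0(s)|\le C\langle s\rangle^M.\tag{6.3}$$

*Step 4: conclusion.* For $|s|\ge1$, the geometric mean of (6.3) and (6.2) with $l=M+2$ is $C\hbar^{-1}\langle s\rangle^{-1}$. For $\hbar^3\le|s|\le1$ we use (6.3). For $|s|\le\hbar^3$, equality of the masses and $\|A\|=O(\hbar^{-2})$ bound the difference by $C\hbar^{-4}|s|$. So the integral in (6.1) is $O(\hbar^{-1})$. ∎

### 6.2. A difference operator with coefficients of variable sign

Let $e_1,e_2$ be the canonical basis of $\mathbb Z^2$. On $\ell^2(\mathbb Z^2)$ define
$$\nabla_2\psi(\mu)=\psi(\mu-e_2)-\psi(\mu),\qquad\nabla_3\psi(\mu)=\psi(\mu-e_1)-\psi(\mu).$$
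These operators have symbols $b$ and $a$, and $\Delta=\nabla_2^*\nabla_2+\nabla_3^*\nabla_3$ has symbol $r$.

Put $W_j(y)=|y|^{-\gamma}\Gamma_j(y/|y|)$ for $j=2,3$. Choose $c_1,c_2>0$ such that $W_j\ge2$ for $|y|\le4c_1$ and $W_j\le\frac12$ for $|y|\ge c_2$. Let $\sigma_j=W_j-1$ for $|y|\ge c_1$, and $\sigma_j=1$ otherwise. Let $\mathcal O=\{|y|\le4c_2\}$.

Given $h>0$ and $t\in[0,1)^2$, a function of $y$ acts on $\ell^2(\mathbb Z^2)$ by multiplication, through $y=h(\mu+t)$. Define the finite-rank operators
$$A_{h,t}=\mathbf 1_{\mathcal O}\sum_{j=2,3}\nabla_j^*\sigma_j\nabla_j\,\mathbf 1_{\mathcal O},\qquad\Pi_{h,t}=\mathbf 1_{(0,\infty)}(A_{h,t}).$$

**Lemma 6.3.** *As $h\downarrow0$, $\ \int_{[0,1)^2}\operatorname{Tr}\Pi_{h,t}\,dt=\mathcal Ch^{-2}+O(h^{-1})$.*

*Proof.* Take smooth real functions with $\zeta_0^2+\chi^2+\zeta_1^2=1$, supported respectively in
$$\{|y|<3c_1\},\qquad\mathcal U=\{2c_1<|y|<3c_2\},\qquad\{|y|>2c_2\}.$$

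*Step 1: the inner and outer regions.* Drop the indices $h,t$, and put $T_0=\zeta_0(1-\Pi)\zeta_0$ and $T_1=\zeta_1\Pi\zeta_1$. Then $0\le T_i\le\mathbf 1_{\mathcal O}$. The operator
$$\zeta_i^2A+A\zeta_i^2-2\zeta_iA\zeta_i=[\zeta_i,[\zeta_i,A]]$$
has norm $O(h^2)$ and rank $O(h^{-2})$, so its trace norm is bounded. Since $A(1-\Pi)\le0\le A\Pi$, it follows that $\operatorname{Tr}(AT_0)\le C$ and $\operatorname{Tr}(AT_1)\ge-C$.

We have $A\ge\Delta$ on vectors supported in $\operatorname{supp}\zeta_0$, and $A\le-\Delta/2$ on vectors supported in $\mathcal O\cap\operatorname{supp}\zeta_1$. Hence $\operatorname{Tr}(\Delta T_i)\le C$. From $1\le h^{-1}\Delta+\mathbf 1_{[0,h]}(\Delta)$ we get
$$\operatorname{Tr}T_i\le Ch^{-1}+Ch^{-2}|\{r\le h\}|\le Ch^{-1}.$$
Since $\operatorname{Tr}\Pi=\operatorname{Tr}\zeta_0^2-\operatorname{Tr}T_0+\|\Pi\chi\|_2^2+\operatorname{Tr}T_1$, we conclude that
$$\int\operatorname{Tr}\Pi_{h,t}\,dt=h^{-2}\int\zeta_0^2\,dy+\int\|\Pi_{h,t}\chi\|_2^2\,dt+O(h^{-1}).\tag{6.4}$$

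*Step 2: passage to $\mathbb R^2$.* The substitution $y=h(\mu+t)$ identifies $\int^\oplus A_{h,t}\,dt$ with the operator
$$\mathbf A=\mathbf 1_{\mathcal O}\big(b(hD)^*\sigma_2\,b(hD)+a(hD)^*\sigma_3\,a(hD)\big)\mathbf 1_{\mathcal O}\quad\text{on }L^2(\mathbb R^2).$$
Let $\boldsymbol\Pi=\mathbf 1_{(0,\infty)}(\mathbf A)$. Then $\boldsymbol\Pi\chi=\sum_\nu F_\nu(y)e^{2\pi i\nu\cdot hD}$ is a finite sum, in which $F_\nu(h(\mu+t))$ is the $(\mu,\mu+\nu)$ entry of $\Pi_{h,t}\chi$.

Take a real $\phi\in C_0^\infty((-\frac34,\frac34)^2)$ with $\sum_{\nu\in\mathbb Z^2}\phi(\cdot+\nu)^2=1$. Parseval's identity gives
$$\|\boldsymbol\Pi\chi\,\phi(hD)\|_2^2=h^{-2}\int\sum_\nu|F_\nu|^2dy=\int\|\Pi_{h,t}\chi\|_2^2\,dt.\tag{6.5}$$

Fix a small $\epsilon_0>0$. Choose a smooth partition $\sum_k\psi_k^2=1$ of $\mathbb R^2\setminus\{0\}$ that is invariant under dilation by $2$ and has finitely many members in each dyadic shell. We require that
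$$\operatorname{supp}\psi_k\subset\{|\theta-\theta_k|\le\epsilon_0\rho_k\},\qquad\rho_k=|\theta_k| .$$
Put $\phi_k=\phi\psi_k$, and discard those that vanish. Then (6.5) equals $\sum_k\|\boldsymbol\Pi\chi\phi_k(hD)\|_2^2$.

*Step 3: one scale.* Let
$$\Sigma=\{(y,\theta):W_2(y)|b(\theta)|^2+W_3(y)|a(\theta)|^2>r(\theta)\}.$$
We claim that, uniformly for $\rho_k\ge h^{1/2}$,
$$\|\boldsymbol\Pi\chi\phi_k(hD)\|_2^2=h^{-2}\iint_\Sigma\chi^2\phi_k^2\,dy\,d\theta+O(\rho_k/h).\tag{6.6}$$

Put $\rho=\rho_k$, $\eta_k=\theta_k/\rho$ and $\hbar=h/\rho$. Note that $\hbar\le h^{1/2}\le\rho\le2$. The functions $\ell_2(\eta)=b(\rho\eta)/\rho$ and $\ell_3(\eta)=a(\rho\eta)/\rho$ are $O(|\eta|)$, and their derivatives of positive order are bounded, uniformly in $\rho$.

Take real $\tilde\sigma_j\in C_0^\infty$ equal to $\sigma_j$ near $\overline{\mathcal U}$, and put
$$\tilde A=\sum_j\ell_j(\hbar D)^*\,\tilde\sigma_j\,\ell_j(\hbar D).$$
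Its Weyl symbol is real and is bounded in the class $S(\langle\eta\rangle^2)$. In that class it equals $p_0+O(\hbar)$, where $p_0=\sum_j\tilde\sigma_j|\ell_j|^2$.

Fix $\kappa\in C_0^\infty(\mathcal U\times\mathbb R^2)$ equal to $1$ near $\operatorname{supp}\chi\times\{|\eta|\le2\}$. Multiply the symbol of $\tilde A$ and the function $y\cdot(\eta-\eta_k)$ by a fixed cutoff equal to $1$ near $\operatorname{supp}\kappa$. Call the results $p$ and $u$. We check the hypotheses of Lemma 6.2 for $A=\rho^{-2}\mathbf A$ and the functions $\chi$ and $\phi_k(\rho\,\cdot)$.

Both $A$ and $\tilde A$ have norm $O(\rho^{-2})=O(\hbar^{-2})$. For small $h$ they agree on functions supported in $\mathcal U$. Moreover $\mathbf 1_{\mathcal U^c}\kappa^w$ and $(\tilde A-p^w)\kappa^w$ have norm $O(\hbar^\infty)$. This gives (b).

For (a), Euler's identity $y\cdot\nabla W_j=-\gamma W_j$ shows that, near $Z$,
$$-\{u,p\}=-y\cdot\nabla_yp+(\eta-\eta_k)\cdot\nabla_\eta p=\gamma\sum_jW_j|\ell_j|^2+O(|\eta-\eta_k|+\hbar).$$
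If $\epsilon_0$ is small and $|\eta-\eta_k|\le2\epsilon_0$, then $\rho\eta\in[-\frac78,\frac78]^2$, where $r(\theta)\ge c|\theta|^2$. Hence
$$\sum_jW_j|\ell_j|^2\ge c\rho^{-2}r(\rho\eta)\ge c'>0 .$$
None of these constants depends on $\epsilon_0$, so (a) holds once $\epsilon_0$ is fixed small enough. Lemma 6.2 and the substitution $\theta=\rho\eta$ give (6.6).

*Step 4: summation.* Since $\sum_k\rho_k<\infty$, the errors in (6.6) add up to $O(h^{-1})$. The $\phi_k$ with $\rho_k<h^{1/2}$ are supported in a disc of area $O(h)$. Together they contribute $O(h^{-1})$, both to (6.5) and to the sum of the integrals.

Up to null sets, $\Sigma$ contains $\operatorname{supp}\zeta_0\times\mathbb T^2$ and is disjoint from $\operatorname{supp}\zeta_1\times\mathbb T^2$. Hence (6.4) equals $h^{-2}|\Sigma|+O(h^{-1})$, where $|\Sigma|$ is the volume in $\mathbb R^2\times\mathbb T^2$. Polar coordinates give $|\Sigma|=\mathcal C$. ∎

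*Proof of Theorem 6.1.* By the *index* of a quadratic form we mean the largest dimension of a subspace on which it is positive definite. The map $\psi\mapsto(0,\nabla_2\psi,-\nabla_3\psi)$ is injective on $\ell^2(\mathbb Z^2)$ and has dense range in $\operatorname{Ran}P$. So $n_+(E;PVP)$ is the index of
$$\mathfrak a[\psi]=\sum_{j=2,3}\sum_\mu\big(E^{-1}v_j(\mu)-1\big)|\nabla_j\psi(\mu)|^2 .$$
Changing finitely many values of $v_j$ changes $n_+$ by $O(1)$. We may thus assume that $v_j(0)>0$ and that $v_j\ge\frac34W_j$ elsewhere.

Let $h=E^{1/\gamma}$ and $h_\pm=h(1\pm Kh)$, where $K$ is a large constant. We compare $\mathfrak a$ with the forms of $A_{h_\pm,t}$. Restrict all three forms to those $\psi$ that vanish within distance $2$ of the circles $|\mu|=2c_1/h$ and $|\mu|=2c_2/h$. This changes each index by $O(h^{-1})$. Each restricted form is the direct sum of an inner, a middle and an outer part.

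For small $h$, all coefficients of the three inner parts are positive. These parts are therefore positive definite and have the same index. The three outer parts are nonpositive.

In the middle region, (1.7) and the homogeneity of $W_j$ give
$$E^{-1}v_j(\mu)=W_j(h\mu)+O(h),\qquad W_j(h_\pm(\mu+t))=(1\pm Kh)^{-\gamma}\big(W_j(h\mu)+O(h)\big),$$
with constants independent of $K$ and $t$. Since $W_j(h\mu)\ge c$ there, a sufficiently large $K$ yields
$$\sigma_j(h_+(\mu+t))\le E^{-1}v_j(\mu)-1\le\sigma_j(h_-(\mu+t)).$$
Consequently, for every $t$,
$$\operatorname{Tr}\Pi_{h_+,t}-Ch^{-1}\le n_+(E;PVP)\le\operatorname{Tr}\Pi_{h_-,t}+Ch^{-1}.$$
Integrate in $t$, apply Lemma 6.3, and use $h_\pm^{-2}=h^{-2}+O(h^{-1})$. ∎

## 7. Proof of the main result for the Dirac-type operator

By Proposition 4.3, Lemma 3.1 applies near $-m$ with $G=V^{1/2}$, $n=6$ and a fixed $S$.

### 7.1. The bounded side

At $\lambda=-m\mp E$, the counting functions in Lemma 3.1 are $n_\pm(\,\cdot\,;\mp PVP/E)$. They vanish because $PVP\ge0$. Taking $\epsilon=\frac12$ proves (i).

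### 7.2. The unbounded side

At $\lambda=-m\pm E$, the same lemma gives, for $0<\epsilon<1$,
$$n_+\big((1+\epsilon)E;PVP\big)-\frac C\epsilon\ \le\ \pm\xi(-m\pm E;H_\pm,H_0)\ \le\ n_+\big((1-\epsilon)E;PVP\big)+\frac C\epsilon.\tag{7.1}$$

To prove (ii), first replace $v_1$ by $0$, which does not change $PVP$. Theorem 1.1 applies to this potential, with $\mathcal C_+=\mathcal C$. Since $\epsilon$ in (7.1) is arbitrary, we obtain $n_+(E;PVP)=E^{-2/\gamma}(\mathcal C+o(1))$. Now (7.1) for the original $V$ gives (ii).

To prove (iii), take $\epsilon=E^{1/\gamma}$ in (7.1) and apply Theorem 6.1.

### 7.3. Optimality of the remainder

Let $v_1=0$, and put
$$v_2(\mu)=v_3(\mu)=E_n:=(10n)^{-\gamma}\qquad\text{for }10(n-1)\le|\mu|<10n,\quad n\ge1 .$$
Then (1.7) holds with $\Gamma_2=\Gamma_3=1$.

Suppose that $\psi\ne0$ is supported in $10n-8\le|\mu|\le10n-2$. Then $(0,\nabla_2\psi,-\nabla_3\psi)$ belongs to $\operatorname{Ran}P$ and is supported where $v_2=v_3=E_n$. So $-m+E_n$ is an eigenvalue of $H_+$ of multiplicity at least $cn=c'E_n^{-1/\gamma}$.

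If $m>0$ and $n$ is large, this eigenvalue lies in the gap $(-m,m)$. By (S3), the SSF jumps there by at least $c'E_n^{-1/\gamma}$. Since $\mathcal CE^{-2/\gamma}$ is continuous, the remainder cannot be $o(E^{-1/\gamma})$. This proves (iv) and completes the proof of Theorem 1.5. ∎
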